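# The sharp Littlewood conjecture for small exponents and complex coefficients

Claude

*Autonomous unpublished manuscript*

*2020 Mathematics Subject Classification.* 42A05, 30C10, 30H10, 11C08.

**Abstract.** Let $f(z)=\sum_{k=0}^{N-1}c_kz^{n_k}$ have distinct exponents and coefficients of modulus $1$. The sharp Littlewood conjecture asserts that
$$\|f\|_p\ge \|1+z+\cdots+z^{N-1}\|_p,\qquad 0<p<2,$$
on the unit circle. We prove this, with the cases of equality, for all sufficiently small $p$ and all sufficiently large $N$, when the coefficients lie in any fixed finite subset of the unit circle. The exponents are arbitrary. Under a mild condition on the first and last exponents we obtain every $p<1$. For unrestricted unimodular coefficients we prove the conjecture to first order at $p=0$ as $N\to\infty$. We also show that $1/(1-z)$ has the least $H^p$ norm, $0<p<1$, among the non-terminating power series whose nonzero coefficients have modulus at least $1$.

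## 1. Introduction and Notation

The question of how small an exponential sum with $N$ terms can be on average goes back to Hardy and Littlewood [6]. We recall only the work closest to our results.

Let $\sigma$ be normalized arc length on the unit circle $\mathbb T$. Integrals with respect to $\sigma$ are taken over $\mathbb T$. We write
$$\|f\|_p:=\Big(\int|f|^p\,d\sigma\Big)^{1/p},\qquad M(f):=\exp\int\log|f|\,d\sigma .$$
Let $\mathcal E_N$ be the set of polynomials
$$f(z)=\sum_{k=0}^{N-1}c_kz^{n_k},\qquad 0=n_0<n_1<\cdots<n_{N-1}=n,\qquad |c_k|=1. \tag{1.1}$$
For $S\subset\mathbb T$ let $\mathcal E_N(S)$ consist of those $f\in\mathcal E_N$ with every $c_k\in S$. Put
$$D_N(z):=1+z+\cdots+z^{N-1}.$$
We call $f$ *geometric* if $f(z)=cD_N(\omega z^d)$ with $c,\omega\in\mathbb T$ and $d\in\mathbb N$. In that case $\|f\|_p=\|D_N\|_p$ for all $p$.

Konyagin [8] and McGehee, Pigno, and Smith [9] proved that $\|f\|_1\ge c\log N$ on $\mathcal E_N$ with an absolute constant $c>0$. The *sharp Littlewood conjecture*, as formulated by Klemeš [7], says that
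$$\|f\|_p\ge\|D_N\|_p,\qquad f\in\mathcal E_N,\quad 0<p\le 2, \tag{1.2}$$
and that the reverse inequality holds for $p\ge2$. For even integers $p$ it follows from Gabriel's rearrangement theorem [4]. For consecutive exponents the following is known.

**Theorem 1.1** (Klemeš [7]). *The conjecture holds for $0<p\le4$ if $f(z)=1\pm z\pm\cdots\pm z^{N-1}$.*

There are two recent results at $p=1$.

**Theorem 1.2** (Gómez-Serrano, Ortega-Cerdà, and Tamura [5]). *If $f(z)=\sum_{k=0}^{N-1}c_kz^k$ with $|c_k|\ge1$, then $\|f\|_1\ge\|D_N\|_1$.*

**Theorem 1.3** (Alsalem [1]). *If $N$ is sufficiently large and $f\in\mathcal E_N(\{1\})$, then $\|f\|_1\ge\|D_N\|_1$.*

None of these three theorems allows both gaps and varying coefficients. We allow both, and work in the range $0<p<1$, where the usual duality arguments are unavailable. The best general bound we know of in this range is
$$\|f\|_p\ge\|1+z\|_p=1+\frac{\pi^2}{24}\,p+O(p^2),\qquad f\in\mathcal E_N,\quad N\ge2, \tag{1.3}$$
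a consequence of Arestov's inequality [2].

We do not prove (1.2) in full. Our results on polynomials concern $p<1$ and large $N$, and their constants come from compactness arguments and are not explicit.

Our main tool is the functional
$$\Phi_t(f):=\int\log(1+t|f|^2)\,d\sigma,\qquad t>0.$$
Functionals of this kind were used by Klemeš [7]. Alsalem [1, Propositions 2.7 and 2.8] bounded $\Phi_t$ from below, up to a constant factor, by means of the associated outer function. Lemma 3.3 below is a sharp inequality of that type. Outer functions already appear in [9]. We also need the following classical result.

**Theorem 1.4** (de Bruijn and Springer [3]; see also [2]). *For all complex $a_k$ and $\lambda_k$,*
$$M\Big(\sum_{k=0}^n\lambda_ka_kz^k\Big)\le M\Big(\sum_{k=0}^n\binom nk\lambda_kz^k\Big)\,M\Big(\sum_{k=0}^na_kz^k\Big).$$

## 2. New Results

Recall that $\int|1-z|^p\,d\sigma=\Gamma(1+p)/\Gamma(1+p/2)^2$ for $p>-1$. For $0<p<1$ let
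$$A_p:=\iint\Big|\frac{1-w}{1-z}\Big|^p\,d\sigma(z)\,d\sigma(w)=\frac{2}{\pi p}\tan\frac{\pi p}{2}.$$
By Lemma 3.2 we have
$$\|D_N\|_p^p\le A_p,\qquad N\ge1. \tag{2.1}$$

**Theorem 2.1.** *Let $S\subset\mathbb T$ be finite. There are $p_0\in(0,1)$, $\eta>0$, and $N_0$, depending only on $S$, with the following property. If $0<p\le p_0$, $N\ge N_0$, and $f\in\mathcal E_N(S)$ is not geometric, then*
$$\|f\|_p^p\ge A_p+\eta p^2. \tag{2.2}$$
*Consequently, for these $p$ and $N$, (1.2) holds on $\mathcal E_N(S)$, with equality exactly for the geometric polynomials.*

The restriction to small $p$ is needed only when a gap comparable to the degree occurs close to an end of $f$.

**Theorem 2.2.** *Let $S\subset\mathbb T$ be finite and $0<q<1$. There are $K\in\mathbb N$ and $\eta>0$ such that (2.2) holds for all $0<p\le q$ and all non-geometric $f\in\mathcal E_N(S)$ satisfying*
$$N>K,\qquad n_K\le n/K,\qquad n-n_{N-1-K}\le n/K. \tag{2.3}$$

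**Corollary 2.3.** *Let $S\subset\mathbb T$ be finite and $0<p<1$. There is a $\delta>0$ such that (1.2) holds for every $f\in\mathcal E_N(S)$ whose gaps $n_{k+1}-n_k$ are all at most $\delta n$.*

In the next two statements the coefficients are arbitrary points of $\mathbb T$.

**Theorem 2.4.** *Let $\varepsilon,q\in(0,1)$. There are $p_0\in(0,1)$ and $K\in\mathbb N$ such that every $f\in\mathcal E_N$ satisfies*
$$\|f\|_p^p-1\ge(1-\varepsilon)(A_p-1)\ge(1-\varepsilon)(\|D_N\|_p^p-1),$$
*provided that either $0<p\le p_0$ and $N>K$, or $0<p\le q$ and (2.3) holds.*

Thus for large $N$ the constant $\pi^2/24$ in (1.3) can be doubled, and no larger constant is possible.

**Corollary 2.5.** *As $p\to0+$ and $N\to\infty$,*
$$\inf_{f\in\mathcal E_N}\|f\|_p=1+\Big(\frac{\pi^2}{12}+o(1)\Big)p .$$

For infinite series the extremal problem can be solved completely.

**Theorem 2.6.** *Let $0<p<1$. Suppose $f(z)=\sum_{k=0}^\infty b_kz^{n_k}$ belongs to $H^p$, where $0\le n_0<n_1<\cdots$ and $|b_k|\ge1$ for all $k$. Then*
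$$\|f\|_p^p\ge\Big\|\frac1{1-z}\Big\|_p^p=\frac{\Gamma(1-p)}{\Gamma(1-p/2)^2}.$$
*Equality holds if and only if $f(z)=cz^{n_0}/(1-\omega z^d)$ with $c,\omega\in\mathbb T$ and $d\in\mathbb N$.*

## 3. Lemmas

For $0<p<1$ let $\kappa_p:=\frac{p}{2\pi}\sin\frac{\pi p}{2}$. Then $\kappa_p\ge p^2/(2\pi)$, and
$$x^p=\kappa_p\int_0^\infty\log(1+tx^2)\,t^{-1-p/2}\,dt,\qquad x\ge0. \tag{3.1}$$

**Lemma 3.1.** *If $f\in\mathcal E_N$, then*
$$\Phi_t(f)\ge\log(1+tM(f)^2)\ge\log(1+t),$$
*and*
$$J_p(f):=\frac{\|f\|_p^p-1}{\kappa_p}=\int_0^\infty\big(\Phi_t(f)-\log(1+t)\big)\,t^{-1-p/2}\,dt. \tag{3.2}$$

*Proof.* The function $u\mapsto\log(1+te^{2u})$ is convex, and $M(f)\ge|f(0)|=1$. This gives the inequalities. Formula (3.2) follows from (3.1). $\square$

For $s>0$ define $\rho=\rho(s)\in(0,1)$ and $\psi(s)$ by
$$\rho+\rho^{-1}=2+s,\qquad \psi(s):=\log(1/\rho).$$
Since $2\cosh\psi(s)=2+s$, we have $\psi(s)\le\sqrt s$, and $\psi(s)\sim\sqrt s$ as $s\to0$. On $\mathbb T$ we have $|1-z|^2+s=|1-\rho z|^2/\rho$, so
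$$\Phi_s\big(1/(1-z)\big)=\psi(s). \tag{3.3}$$
Let
$$\Psi(t):=\int\psi(t|1-w|^2)\,d\sigma(w)=\iint\log\big(|1-z|^2+t|1-w|^2\big)\,d\sigma(z)\,d\sigma(w)$$
and
$$I(p):=\int_0^\infty\big(\Psi(t)-\log(1+t)\big)\,t^{-1-p/2}\,dt .$$
By (3.1), $I(p)=(A_p-1)/\kappa_p$ for $0<p<1$.

**Lemma 3.2.** *We have $\Phi_t(D_N)\le\Psi(t)$ for all $N$ and $t$, and hence (2.1) holds. The function $I$ is finite, positive, and continuous on $[0,1)$.*

*Proof.* Put $X(z,w):=(\operatorname{Re}z+t\operatorname{Re}w)/(1+t)$. Since $M(1-z)=1$,
$$\Phi_t(D_N)=\log(2+2t)+\int\log\big(1-X(z,z^N)\big)\,d\sigma(z).$$
The same formula with $X(z,w)$, integrated in both variables, gives $\Psi(t)$.

On $\mathbb T^2$ the function $X$ is a Laurent polynomial with nonnegative coefficients. So the constant term of $X(z,z^N)^k$ is at least that of $X(z,w)^k$. Apply this to $\log(1-rX)=-\sum_{k\ge1}r^kX^k/k$, and let $r\uparrow1$ by dominated convergence. This proves $\Phi_t(D_N)\le\Psi(t)$, and (2.1) follows from (3.1).

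Next, $\Psi(t)\le2\sqrt t$, and $\Psi(t)=\log t+\Psi(1/t)$ by symmetry. Together with the case $N=1$ above, this gives
$$0\le\Psi(t)-\log(1+t)\le2\min(t^{1/2},t^{-1/2}).$$
Hence $I$ is finite and continuous on $[0,1)$. It is positive because $\Psi(t)$ has order $\sqrt t$ near $0$. $\square$

Our next lemma compares one end of a series with $1/(1-z)$.

**Lemma 3.3.** *Let $g=\sum_{k\ge0}y_kc_kz^{n_k}$ be a finite or infinite sum, where $0\le n_0<n_1<\cdots$, $|c_k|=1$, $y_k\ge0$, and $0<\sum y_k<\infty$. Let $s>0$, $\rho=\rho(s)$, and $\lambda:=(1-\rho)/\rho$. Put*
$$\theta:=(1-\rho)\sum_ky_k\rho^k,\qquad \mu_l:=\frac{(1-\rho)y_l\rho^l}{\theta},$$
$$\beta:=\sum_k\rho^kc_kz^{n_k},\qquad v_l:=\sum_{j\ge1}\rho^jc_{l+j}\overline{c_l}\,z^{n_{l+j}-n_l}.$$
*Then there is an $\alpha\in H^\infty$ with $\alpha(0)=1$ such that*
$$e^{\Phi_s(g)}\ge\frac1\rho+\frac{\lambda(1-\theta^{-2})}{1+\rho}+s\Big\|g\alpha-\frac\beta\theta\Big\|_2^2+\sum_l\mu_l\,\|\alpha-1+\lambda v_l\|_2^2. \tag{3.4}$$

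*Proof.* Let $G$ be the outer function with $|G|^2=1+s|g|^2$ on $\mathbb T$. Put $\alpha:=G(0)/G$ and $a:=\alpha-1$. Then
$$e^{\Phi_s(g)}=|G(0)|^2=\int|\alpha|^2(1+s|g|^2)\,d\sigma=1+\|a\|_2^2+s\|g\alpha\|_2^2 .$$
Since $a$ has only positive frequencies,
$$\langle g\alpha,\beta\rangle=\sum_ly_l\big\langle1+a,\overline{c_l}z^{-n_l}\beta\big\rangle=\sum_ly_l\rho^l\big(1+\langle a,v_l\rangle\big).$$
We have $s=\lambda(1-\rho)$ and $\sum\mu_l=1$. Therefore
$$s\Big\|g\alpha-\frac\beta\theta\Big\|_2^2=s\|g\alpha\|_2^2-2\lambda-2\lambda\sum_l\mu_l\operatorname{Re}\langle a,v_l\rangle+\frac{s\|\beta\|_2^2}{\theta^2}$$
and
$$\sum_l\mu_l\|a+\lambda v_l\|_2^2=\|a\|_2^2+2\lambda\sum_l\mu_l\operatorname{Re}\langle a,v_l\rangle+\lambda^2\sum_l\mu_l\|v_l\|_2^2 .$$
When these are added, the inner products cancel. Moreover,
$$s\|\beta\|_2^2\le\frac{s}{1-\rho^2}=\frac{\lambda}{1+\rho},\qquad \lambda^2\|v_l\|_2^2\le\frac{\lambda^2\rho^2}{1-\rho^2}=\frac{\lambda\rho}{1+\rho}.$$
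So the sum of the two left-hand sides is at most
$$e^{\Phi_s(g)}-1-\lambda-\frac{\lambda(1-\theta^{-2})}{1+\rho}.$$
As $1+\lambda=1/\rho$, this is (3.4). $\square$

We now separate the two ends of a polynomial. For $f$ as in (1.1) with $N\ge2$ let
$$f^*(z):=z^n\overline{f(1/\bar z)}\in\mathcal E_N,$$
and let $L$ denote the operator $LP:=P-zP'/n$. Thus
$$Lf=\sum_k(1-n_k/n)\,c_kz^{n_k},\qquad |Lf^*|=|zf'/n|\ \text{ on }\mathbb T .$$

**Lemma 3.4.** *For $f\in\mathcal E_N$, $N\ge2$, and $t>0$,*
$$\Phi_t(f)\ge\frac12\int\Big(\Phi_{t|1-w|^2}(Lf)+\Phi_{t|1-w|^2}(Lf^*)\Big)\,d\sigma(w).$$

*Proof.* Fix $w\in\mathbb T$ and put $T_wP:=LP+wzP'/n$. This operator multiplies $z^k$ by $\lambda_k=1-k/n+wk/n$, and
$$\sum_{k=0}^n\binom nk\lambda_kz^k=(1+z)^{n-1}(1+wz).$$
By Theorem 1.4, $M(T_wP)\le M(P)$ whenever $\deg P\le n$.

Let $\tau$ be the probability measure on $\mathbb C$ with density $\pi^{-1}(1+|\xi|^2)^{-2}$. Jensen's formula gives
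$$\log(1+|x|^2)=2\int_{\mathbb C}\log|1+x\xi|\,d\tau(\xi),\qquad x\in\mathbb C.$$
Since $T_w1=1$, it follows that
$$\Phi_t(f)=2\int_{\mathbb C}\log M(1+\sqrt t\,\xi f)\,d\tau(\xi)\ge\Phi_t(Lf+wzf'/n).$$
We integrate this in $w$. It remains to show that the function
$$F(x,y):=\int\log(1+|x+wy|^2)\,d\sigma(w),\qquad x,y\ge0,$$
satisfies $2F(x,y)\ge F(x,x)+F(y,y)$. With $\phi(u):=\sqrt{1+u^2}$ we have
$$F(x,y)=2\log\frac{\phi(x+y)+\phi(x-y)}{2}.$$
Using the concavity of the square root twice, we get
$$\phi(x+y)+\phi(x-y)\ge1+\sqrt{1+2x^2+2y^2}\ge1+\frac{\phi(2x)+\phi(2y)}2 .$$
The last expression is at least $\sqrt{(1+\phi(2x))(1+\phi(2y))}$, as required. $\square$

In the remaining lemmas we consider sequences $f_\nu\in\mathcal E_{N_\nu}$. The dependence of $n$, $n_k$, $c_k$, and the auxiliary functions on $\nu$ is suppressed. We say that $(f_\nu)$ has *short ends* if $N_\nu\to\infty$ and, for every fixed $k$,
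$$n_k/n\to0,\qquad n_{N_\nu-1-k}/n\to1 .$$

**Lemma 3.5.** *If $(f_\nu)$ has short ends, then $\liminf_\nu\Phi_t(f_\nu)\ge\Psi(t)$ for every $t>0$.*

*Proof.* Fix $s>0$ and apply Lemma 3.3 to $Lf_\nu$ and to $Lf_\nu^*$. In both cases $0\le y_k\le1$ and $y_k\to1$ for each fixed $k$, so $\theta\to1$. Hence
$$\liminf_\nu\Phi_s(Lf_\nu)\ge\psi(s),\qquad\liminf_\nu\Phi_s(Lf_\nu^*)\ge\psi(s). \tag{3.5}$$
Now use Lemma 3.4 and Fatou's lemma. $\square$

**Lemma 3.6.** *Let $S\subset\mathbb T$ be finite. Suppose the sequence $f_\nu\in\mathcal E_{N_\nu}(S)$ has short ends and no $f_\nu$ is geometric. Then $\liminf_\nu\Phi_t(f_\nu)>\Psi(t)$ for every $t>0$.*

*Proof.* Suppose equality holds in Lemma 3.5 for some $t$. By Lemma 3.4, Fatou's lemma, and (3.5), there are an $s>0$ and a subsequence along which both $\Phi_s(Lf_\nu)$ and $\Phi_s(Lf_\nu^*)$ tend to $\psi(s)$.

Write $f=f_\nu$ and $g=Lf$. Dividing by $c_0$ and enlarging $S$, we may assume that $c_0=1$. In Lemma 3.3 we have $\theta\to1$, and $\mu_0,\mu_1$ have positive limits. With $o(1)$ denoting functions that tend to $0$ in $L^2$, (3.4) gives
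$$g\alpha=\beta+o(1),\qquad\alpha=1-\lambda v_0+o(1),\qquad v_1=v_0+o(1).$$
In particular $\|\alpha\|_2$ is bounded.

Put $d:=n_1$ and $u:=c_1z^d$. By definition $\beta=1+v_0$ and $v_0=\rho u(1+v_1)$. Hence $v_0=\rho u\beta+o(1)$, and
$$\alpha=\beta-(1+\lambda)v_0+o(1)=(1-u)\beta+o(1).$$
Consequently
$$\big\|\alpha\,\big((1-u)g-1\big)\big\|_2\to0. \tag{3.6}$$

Let $\gamma z^m$ be the lowest nonconstant term of $(1-u)f$. Then $m\le n+d\le2n$. Since $S$ is finite, $|\gamma|$ is bounded away from $0$. Also
$$f\equiv\frac1{1-u}\pmod{z^m}. \tag{3.7}$$
From the identity $(1-u)Lf=L((1-u)f)-(d/n)uf$ and (3.7) we obtain
$$(1-u)g-1\equiv\Big(1-\frac mn\Big)\gamma z^m-\frac dn\sum_{1\le j\le m/d}u^j\pmod{z^{m+1}}.$$
The last term has $L^2$ norm at most $\sqrt{dm}/n\le\sqrt{2d/n}$, which tends to $0$. By the Cauchy–Schwarz inequality, the coefficient of $z^m$ in the function in (3.6) therefore differs from $(1-m/n)\gamma$ by a quantity tending to $0$. Hence $m/n\to1$.

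By (3.7), for large $\nu$ the terms of $f$ with exponents at most $3n/4$ are exactly those of $1/(1-u)$. The same argument for $f^*$ shows that the terms of $f$ with exponents at least $n/4$ form a geometric progression. Since $d/n\to0$, the two progressions share at least two consecutive terms. Thus $f$ is geometric, a contradiction. $\square$

The last three lemmas show that, as $p\to0$, any competitor of $D_N$ has short ends.

**Lemma 3.7.** *If $p_\nu\to0+$ and $J_{p_\nu}(f_\nu)\le C$, then*
$$M(f_\nu)\to1\qquad\text{and}\qquad\sup_\nu\int(\log^+|f_\nu|)^2\,d\sigma<\infty. \tag{3.8}$$

*Proof.* Write $f=f_\nu$. The integrand in (3.2) is nonnegative. For $t\ge1$, Lemma 3.1 gives
$$\Phi_t(f)-\log(1+t)\ge\log\frac{1+M(f)^2}2\ge\log M(f).$$
Integrating over $t\ge1$ yields $0\le\log M(f)\le Cp_\nu/2$.

Integrating over $t\le1$ yields $\int_0^1\Phi_t(f)\,dt/t\le C+1$. The second assertion follows because
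$$\int_0^1\log(1+tx^2)\,\frac{dt}t\ge2(\log^+x)^2 .\qquad\square$$

**Lemma 3.8.** *Suppose $N_\nu\to\infty$ and (3.8) holds. Suppose that, for some fixed $k\ge1$ and $\delta>0$,*
$$n_{k-1}/n\to0\qquad\text{and}\qquad n_k\ge\delta n .$$
*Then there is a constant $R$ such that $\sigma\{|f_\nu|>R\}\to0$.*

*Proof.* Write $f=f_\nu=h+z^{n_k}g$, where $h$ consists of the first $k$ terms of $f$ and has degree $d=o(n)$.

Factor $f=BP$, where $B$ is a finite Blaschke product with $B(0)>0$, and $P$ is a polynomial of degree at most $n$ without zeros in the open unit disk. Then $B(0)=1/M(f)\to1$, so
$$\|B-1\|_2^2=2-2B(0)\to0 .$$
Let $r:=1-1/n$ and $Q(z):=P(z)/P(rz)$. We have $|1-\zeta|\le\frac2{1+r}|1-r\zeta|$ for $|\zeta|\le1$. Applying this to each linear factor of $P$, as in Rivlin [10], we get
$$|Q(z)|\le\Big(1-\frac1{2n}\Big)^{-n}\le2,\qquad|z|\le1 .$$

Let $\ell:=\lceil\delta n/2\rceil$. We claim that
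$$\operatorname{dist}_{L^2}(Q-1,\,z^\ell H^2)\to0. \tag{3.9}$$
The identity $Q(z)B(z)f(rz)=f(z)B(rz)$ shows that
$$Q(z)B(z)h(rz)-h(z)B(rz)\in z^{n_k}H^2 .$$
On $\mathbb T$ we have $|h|\le k$ and $|h(rz)-h(z)|\le kd/n$, while $B(z)$ and $B(rz)$ tend to $1$ in $L^2$. So the distance from $(Q-1)h$ to $z^{n_k}H^2$ tends to $0$.

To remove the factor $h$, fix $J\in\mathbb N$ and define on $\mathbb T$
$$W:=(1-|h|^2/k^2)^J,\qquad V:=\frac{\bar h}{k^2}\sum_{j<J}(1-|h|^2/k^2)^j .$$
Then $hV=1-W$ and $|V|\le J$, and $V$ has no frequency below $-Jd$. Since $n_k-Jd\ge\ell$ for large $\nu$,
$$\limsup_\nu\,\operatorname{dist}_{L^2}(Q-1,\,z^\ell H^2)\le3\sup_\nu\|W\|_2 .$$
From $M(h)\ge1$ and $|h|\le k$ we get
$$\sigma\{|h|\le\varepsilon\}\le\frac{\log k}{\log(1/\varepsilon)},\qquad 0<\varepsilon<1.$$
Hence $\sup_\nu\|W\|_2\to0$ as $J\to\infty$, and (3.9) follows.

By (3.9) we can write $Q-1=E+z^\ell H$, where $E$ is a polynomial with $\|E\|_2\to0$ and $H\in H^\infty$. On $\mathbb T$ we have $|H|\le3+|E|$. If $U$ is the Poisson integral of $|E|$, then
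$$|Q(z)|\le1+3|z|^\ell+2U(z),\qquad|z|\le1 .$$
For each fixed $j\ge0$ we have $r^{j\ell}\le e^{-\delta j/2}$, and $U(r^jz)\to0$ in $L^2(\mathbb T)$. Put
$$A:=\prod_{j\ge0}\big(1+3e^{-\delta j/2}\big)<\infty .$$

Fix $J\in\mathbb N$ again. For $z\in\mathbb T$ we have the telescoping formula
$$|f(z)|=|P(z)|=\frac{|f(r^Jz)|}{|B(r^Jz)|}\prod_{j=0}^{J-1}|Q(r^jz)| .$$
Also $B(r^Jz)\to1$ in $L^2(\mathbb T)$. So, outside a set whose measure tends to $0$,
$$|f(z)|\le2A\,|f(r^Jz)|\le2A\big(k+e^{-\delta J}|g(r^Jz)|\big).$$
By subharmonicity and (3.8),
$$\int\log^+|g(r^Jz)|\,d\sigma(z)\le\int\log(|f|+k)\,d\sigma\le C_1,$$
with $C_1$ independent of $\nu$ and $J$. With $R:=2A(k+1)$, Markov's inequality now gives
$$\limsup_\nu\sigma\{|f|>R\}\le\frac{C_1}{\delta J}.$$
Since $R$ does not depend on $J$, the lemma follows. $\square$

**Lemma 3.9.** *If $N_\nu\to\infty$, $p_\nu\to0+$, and $J_{p_\nu}(f_\nu)$ is bounded, then $(f_\nu)$ has short ends.*

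*Proof.* Suppose not. Replacing $f_\nu$ by $f_\nu^*$ if necessary, there is a least $k\ge1$ such that $n_k/n$ does not tend to $0$. By Lemma 3.7, a subsequence satisfies the hypotheses of Lemma 3.8. Along it, for fixed $0<t\le1$,
$$\Phi_t(f_\nu)\le tR^2+\int_{\{|f_\nu|>R\}}\log(1+|f_\nu|^2)\,d\sigma .$$
The integral tends to $0$ by (3.8) and the Cauchy–Schwarz inequality.

On the other hand, apply Lemma 3.3 to $f_\nu$ itself with $s=t$. Then $\theta=1-\rho^{N_\nu}\to1$, so $\liminf_\nu\Phi_t(f_\nu)\ge\psi(t)$. Thus $\psi(t)\le tR^2$ for all $0<t\le1$. This contradicts $\psi(t)\sim\sqrt t$. $\square$

## 4. Proofs of the Theorems

We use the following consequence of (3.2) and Fatou's lemma. If $p_\nu\to p\in[0,1)$, then
$$\liminf_\nu J_{p_\nu}(f_\nu)\ge\int_0^\infty\Big(\liminf_\nu\Phi_t(f_\nu)-\log(1+t)\Big)\,t^{-1-p/2}\,dt. \tag{4.1}$$

*Proof of Theorem 2.1.* If no such $p_0,\eta,N_0$ exist, then there are $p_\nu\to0+$, $N_\nu\to\infty$, and non-geometric $f_\nu\in\mathcal E_{N_\nu}(S)$ with
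$$\|f_\nu\|_{p_\nu}^{p_\nu}<A_{p_\nu}+p_\nu^2/\nu .$$
Since $\kappa_p\ge p^2/(2\pi)$, this implies
$$J_{p_\nu}(f_\nu)\le I(p_\nu)+2\pi/\nu. \tag{4.2}$$
By Lemma 3.2 the right-hand side tends to $I(0)<\infty$. Lemma 3.9 shows that $(f_\nu)$ has short ends. Lemma 3.6 and (4.1) then give $\liminf_\nu J_{p_\nu}(f_\nu)>I(0)$, contrary to (4.2). The last assertion of the theorem follows from (2.1) and (2.2). $\square$

*Proof of Theorem 2.2.* If the theorem fails, take $K=\nu$ and $\eta=1/\nu$. We obtain $p_\nu\in(0,q]$ and non-geometric $f_\nu\in\mathcal E_{N_\nu}(S)$ satisfying (4.2). By (2.3) this sequence has short ends. Pass to a subsequence with $p_\nu\to p\in[0,q]$. Lemma 3.6 and (4.1) give $\liminf_\nu J_{p_\nu}(f_\nu)>I(p)$. This contradicts (4.2) and the continuity of $I$. $\square$

*Proof of Corollary 2.3.* The case $N=1$ is trivial. Take $K$ from Theorem 2.2 with $q=p$, and let $\delta:=K^{-2}$. If $N\ge2$ and all gaps are at most $\delta n$, then $N-1\ge K^2$ and (2.3) holds. Now apply Theorem 2.2 and (2.1). $\square$

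*Proof of Theorem 2.4.* The second inequality is (2.1). If the first fails for every choice of $p_0$ and $K$, there are $N_\nu\to\infty$, $f_\nu\in\mathcal E_{N_\nu}$, and $p_\nu\to p\in[0,q]$ with
$$J_{p_\nu}(f_\nu)<(1-\varepsilon)I(p_\nu),$$
such that either $p=0$ or $(f_\nu)$ has short ends. By Lemma 3.9 the sequence has short ends in both cases. Lemma 3.5 and (4.1) give $I(p)\le(1-\varepsilon)I(p)$. This is impossible, since $0<I(p)<\infty$. $\square$

*Proof of Corollary 2.5.* We have $A_p=1+\pi^2p^2/12+O(p^4)$. By Theorem 2.4 and (2.1),
$$\inf_{f\in\mathcal E_N}\|f\|_p^p=1+\Big(\frac{\pi^2}{12}+o(1)\Big)p^2 .$$
Raise both sides to the power $1/p$. $\square$

*Proof of Theorem 2.6.* Fix $s>0$. For $0<r<1$ apply Lemma 3.3 to $f_r(z):=f(rz)$, with $y_k=|b_k|r^{n_k}$ and $c_k=b_k/|b_k|$. As $r\uparrow1$, the number $\theta$ increases to
$$\theta_1:=(1-\rho)\sum_k|b_k|\rho^k\in[1,\infty].$$
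By subharmonicity $\Phi_s(f_r)$ increases to a limit $\Phi(s)$, and (3.4) gives $\Phi(s)\ge\psi(s)$. By (3.1), (3.3), and monotone convergence,
$$\|f\|_p^p=\kappa_p\int_0^\infty\Phi(s)\,s^{-1-p/2}\,ds\ge\kappa_p\int_0^\infty\psi(s)\,s^{-1-p/2}\,ds=\Big\|\frac1{1-z}\Big\|_p^p .$$

Suppose equality holds. Then $\Phi(s)=\psi(s)$ for some $s$. For this $s$, (3.4) forces $\theta_1=1$, so $|b_k|=1$ for all $k$. It also forces $\|\alpha-1+\lambda v_l\|_2\to0$ as $r\uparrow1$ for $l=0,1$. The functions $v_l$ do not depend on $r$, so $v_0=v_1$.

With $u:=c_1\overline{c_0}\,z^{n_1-n_0}$ we have $v_0=\rho u(1+v_1)$, and hence $1+v_0=1/(1-\rho u)$. Comparing terms gives $c_kz^{n_k}=c_0z^{n_0}u^k$ for all $k$. That is, $f=c_0z^{n_0}/(1-u)$. Conversely, every such $f$ has the same norm as $1/(1-z)$. $\square$
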